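# Quantizing products of principal affine spaces by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mouquin quantized the mixed product Poisson structure on $(N\backslash G)^m$ using a Drinfeld twist built from the universal $R$-matrix. We obtain the same algebra without the $R$-matrix. Up to explicit scalars, it is a subalgebra of an ordinary tensor power of a skew Laurent extension of $\mathbb C_\hbar[G]$. Associativity and equivariance are therefore inherited. Closure under multiplication reduces to the defining relation $K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu$. One further calculation gives both the Poisson bracket and Mouquin's product formula.

## 1. The theorem

### Setting

Let $G$ be a connected, simply connected complex semisimple group, with Borel subgroup $B=TN$, weight lattice $P$ and simple roots $\alpha_i$. The Killing form $(\,,)$ identifies $\lambda\in\mathfrak t^*$ with $h_\lambda\in\mathfrak t$. The standard $r$-matrix is
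$$r=r'\otimes r''=r_0+\sum_{\alpha>0}e_{-\alpha}\otimes e_\alpha ,$$
where $(e_\alpha,e_{-\alpha})=1$ and $r_0\in\mathfrak t\otimes\mathfrak t$ is given by $(\lambda\otimes\mu)(r_0)=\frac12(\lambda,\mu)$. We omit summation signs in $r'\otimes r''$ and in Sweedler's notation. Put $q=e^{\hbar/2}$ and $K_\lambda=q^{h_\lambda}$.

We use two standard facts [CP, KS, J], which are also the starting point of [M]. Neither requires a universal $R$-matrix.

**(F1)** The Drinfeld–Jimbo algebra $U=U_\hbar(\mathfrak g)$ is a Hopf deformation of $U(\mathfrak g)$. We normalize $\hbar$ so that $U$ quantizes $r$:
$$\Delta(u)-\Delta^{\rm op}(u)\equiv\hbar\,[\Delta(u),r]\pmod{\hbar^2}.$$
The elements $h\in\mathfrak t$ are primitive, and the raising generators can be chosen so that
$$[h,E_i]=\alpha_i(h)E_i,\qquad \Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad S^{-1}E_i=-E_iK_{\alpha_i}^{-1}.$$

**(F2)** (Peter–Weyl.) The Hopf algebra $O=\mathbb C_\hbar[G]\subset U^*$ of matrix coefficients is $\bigoplus_\varpi V_\hbar(\varpi)^*\otimes V_\hbar(\varpi)$. Here $V_\hbar(\varpi)$ is the free $\mathbb C[[\hbar]]$-module deforming the irreducible representation of highest weight $\varpi$. In particular, $O$ is free and $O/\hbar O=\mathbb C[G]$.

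The algebra $U$ acts on $O$ by $u\triangleright f=f_{(1)}\,f_{(2)}(u)$ and $f\triangleleft u=f_{(1)}(u)\,f_{(2)}$. The quantum principal affine space is
$$A=\bigoplus_\lambda A_\lambda,\qquad A_\lambda=\{a\in O:\ a\triangleleft h=\lambda(h)a,\ \ a\triangleleft E_i=0\ \text{ for all }h,i\}.$$
Here $-\lambda$ is dominant, and $A_\lambda$ is the space called $\mathbb C_\hbar[G]^{-\lambda}$ in [M]. By (F1), $A_\lambda A_\mu\subset A_{\lambda+\mu}$. By (F2), $A_\lambda$ is spanned by one row of matrix coefficients. Hence it is free of finite rank, $\Delta A_\lambda\subset A_\lambda\otimes O$, and $A/\hbar A=\mathbb C[N\backslash G]$.

Fix $m\ge1$ and write $A_{\boldsymbol\lambda}=A_{\lambda_1}\otimes\dots\otimes A_{\lambda_m}$. Let $a^{[k]}$ denote $a$ placed in the $k$th tensor factor. Written out, Mouquin's bivector $\pi^{(m)}=(\pi^{(1)})^m-\rho^{(m)}(\mathrm{Mix}^m(\tilde r_{st}))$ is
$$\{a^{[k]},b^{[l]}\}=(r'\triangleright a)^{[k]}(r''\triangleright b)^{[l]}-\tfrac12(\lambda,\mu)\,a^{[k]}b^{[l]}\qquad(l\le k),\tag{1}$$
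for $a,b\in\mathbb C[N\backslash G]$ of degrees $\lambda,\mu$.

For $R=R'\otimes R''\in U\hat\otimes U$, put
$$J=J_2J_3\cdots J_m,\qquad J_k=R_{k,m+k-1}\cdots R_{k,m+1}.$$
Let $\mathrm{mult}$ be the componentwise product of $A^{\otimes m}$. For $x\in A_{\boldsymbol\lambda}$ and $y\in A_{\boldsymbol\mu}$, set
$$x*_Ry=q^{-\sum_{l<k}(\lambda_k,\mu_l)}\ \mathrm{mult}\big(J\triangleright(x\otimes y)\big).\tag{2}$$
When $R$ is a quasitriangular structure quantizing $r$, this is Mouquin's twist by $\mathrm{Twi}^m(\tilde R)$, because his $\tilde R$ acts on $A_\lambda\otimes A_\mu$ as $q^{-(\lambda,\mu)}R$. Thus $(A^{\otimes m},*_R)$ is his algebra $\mathbb C_\hbar[(N\backslash G)^m]$.

**Theorem.** *For every $m\ge1$, formula (5) below, which involves no $R$-matrix, defines a product $*$ on $A^{\otimes m}$ with the following properties.*

* **(a)** *It is associative and unital, $A_{\boldsymbol\lambda}*A_{\boldsymbol\mu}\subset A_{\boldsymbol\lambda+\boldsymbol\mu}$, and the diagonal coaction $A^{\otimes m}\to A^{\otimes m}\otimes O$ is an algebra map.*
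* **(b)** *It quantizes $\pi^{(m)}$. That is, modulo $\hbar$ it is the product of $\mathbb C[N\backslash G]^{\otimes m}$, and $(x*y-y*x)/\hbar$ reduces to the bracket (1).*
* **(c)** *It equals $*_R$ for every quasitriangular structure $R\equiv1+\hbar r\pmod{\hbar^2}$ on $U$.*

This contains the main theorem of [M], Theorem 7.1. The companion statements about $(N\backslash G)^m$, including [M, Theorem 3.2], are deduced in §4. As in [M], we work with the direct sum of the graded pieces. Its $\hbar$-adic completion is topologically free and has the same reduction modulo $\hbar^2$.

### Previous proofs

Mouquin starts from the theorem of Reshetikhin and Semenov-Tian-Shansky [RS] that $R_{23}$ is a Drinfeld twist. He iterates it to construct quantum polyubles, twists module algebras over them, and computes the resulting product by induction. Berenstein, Greenstein and Li [BGL] have since generalized these twists.

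The shortest earlier argument I know uses Majid's braided tensor product of algebras [Ma, Lemma 2.1], followed by a first-order expansion. It is indicated in [M, Remark 6.8]. Ishibashi and Oya [IO] construct quantum configuration spaces of decorated flags from this braided product; see also [JLSS].

Both arguments deduce associativity from the hexagon identities. Both therefore rest on Drinfeld's theorem that $U$ is quasitriangular [D], whose usual proof goes through the quantum double and a nondegenerate pairing between the two Borel halves.

### What is new

The new ingredient is the embedding $\Phi$ of §2 and the proof it gives.

* The graded equivariant quantization, parts (a) and (b), is obtained without Drinfeld's theorem. Its place is taken by Lemma 1, a short calculation with the generators. No Drinfeld twists, braidings, hexagon identities or Yang–Baxter equations occur.
* The $R$-matrix is needed only in (c), whose statement mentions it. For Drinfeld's $R$, the comparison uses only its intertwining property and triangular form. The appendix checks that there is no other $R$ to consider.

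The braided argument is also short once quasitriangularity is granted, and it applies to arbitrary module algebras, which ours does not. The simplification here is that its one substantial input is no longer needed.

The proof borrows two ideas. Lu and Mouquin [LM, §1.3] use partial products of group elements to pass from direct product Poisson structures to mixed products on $(G/Q)^m$, for Poisson subgroups $Q$. Functions on a quotient by a quantum subgroup are well known to be stable under the adjoint action; see for example [NY]. Neither result applies directly, since $N$ is not a Poisson subgroup. Adjoining the variables $t^\lambda$ below removes this obstacle. Lattice extensions of quantum coordinate rings also appear in [IO], and a different way of unbraiding, which uses $R$, is given in [FSW].

## 2. The construction

The maps $f\mapsto f\triangleleft K_\lambda$ define an action of $P$ on $O$ by algebra automorphisms. Form the skew Laurent ring
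$$\widehat O=\bigoplus_{\lambda\in P}t^\lambda O,\qquad t^\lambda t^\mu=t^{\lambda+\mu},\qquad f\,t^\lambda=t^\lambda\,(f\triangleleft K_\lambda).$$
For $a\in A_\lambda$ put $\hat a=t^\lambda a$, and let $\widehat A_\lambda=t^\lambda A_\lambda$. Then
$$\hat a\,\hat b=q^{(\lambda,\mu)}\,\widehat{ab}\qquad(a\in A_\lambda,\ b\in A_\mu).\tag{3}$$
For $f\in O$ and $z\in\widehat O$, define conjugation by $f\rightharpoonup z=f_{(2)}\,z\,S^{-1}(f_{(1)})$. The antipode axiom gives
$$fz=(f_{(2)}\rightharpoonup z)\,f_{(1)}.\tag{4}$$

**Lemma 1.** *Each $\widehat A_\mu$ is stable under conjugation.*

*Proof.* Fix $f\in O$ and $b\in A_\mu$. For $w\in U$ put
$$c(w)=f_{(2)}(w)\,f_{(3)}\,b\,S^{-1}(f_{(1)}).$$
Then $f\rightharpoonup\hat b=t^\mu c(K_\mu)$, so we must show that $c(K_\mu)\in A_\mu$. Letting $u\in U$ act on the three factors of $c(w)$ gives
$$c(w)\triangleleft u=f_{(2)}\big(S^{-1}(u_{(3)})\,w\,u_{(1)}\big)\ f_{(3)}\,(b\triangleleft u_{(2)})\,S^{-1}(f_{(1)}).$$
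Take $u=h$, and then $u=E_i$, whose iterated coproduct is $E_i\otimes1\otimes1+K_{\alpha_i}\otimes E_i\otimes1+K_{\alpha_i}\otimes K_{\alpha_i}\otimes E_i$. We get
$$c(K_\mu)\triangleleft h=c(K_\mu h-hK_\mu)+\mu(h)\,c(K_\mu)=\mu(h)\,c(K_\mu),$$
$$c(K_\mu)\triangleleft E_i=c\big(K_\mu E_i-q^{(\mu,\alpha_i)}E_iK_\mu\big)=0.\qquad\square$$

Since $\Delta(f\triangleleft K_\lambda)=(f_{(1)}\triangleleft K_\lambda)\otimes f_{(2)}$, the formula $\delta(t^\lambda f)=t^\lambda f_{(1)}\otimes f_{(2)}$ defines an algebra map $\delta:\widehat O\to\widehat O\otimes O$. Iterating it gives algebra maps into the **ordinary** tensor power:
$$\iota_k:\widehat O\to\widehat O^{\otimes m},\qquad \iota_k(t^\lambda f)=1^{\otimes(m-k)}\otimes t^\lambda f_{(1)}\otimes f_{(2)}\otimes\dots\otimes f_{(k)}\qquad(1\le k\le m).$$

**Lemma 2.** *For $l<k$, $a\in A_\lambda$ and $z\in\widehat O$,*
$$\iota_k(\hat a)\,\iota_l(z)=\iota_l(a_{(2)}\rightharpoonup z)\ \iota_k(\widehat{a_{(1)}}).$$

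*Proof.* Split off the last $l$ tensor factors, writing $\iota_k(\hat a)=j(a_{(1)})\,\iota_l(a_{(2)})$. Values of $j$ have $1$ in those factors, so they commute with $\iota_l(\widehat O)$. By (4),
$$\iota_k(\hat a)\,\iota_l(z)=j(a_{(1)})\,\iota_l(a_{(2)}z)=\iota_l(a_{(3)}\rightharpoonup z)\ j(a_{(1)})\,\iota_l(a_{(2)}).\qquad\square$$

Define the linear map
$$\Phi:A^{\otimes m}\to\widehat O^{\otimes m},\qquad\Phi(a^1\otimes\dots\otimes a^m)=\iota_1(\hat a^1)\cdots\iota_m(\hat a^m).$$

**The map $\Phi$ is injective.** Modulo $\hbar$, it sends $x\in A_{\boldsymbol\lambda}$ to the monomial $t^{\lambda_m}\otimes\dots\otimes t^{\lambda_1}$ times the function
$$(g_m,\dots,g_1)\longmapsto x(g_1,\ g_2g_1,\ \dots,\ g_m\cdots g_1).$$
This change of variables on $G^m$ is invertible, and different degrees give different monomials. So $\Phi$ is injective modulo $\hbar$. Its source and target are free, so it is injective, and also injective modulo every power of $\hbar$.

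**The image of $\Phi$ is a subalgebra.** For pure tensors $x\in A_{\boldsymbol\lambda}$ and $y\in A_{\boldsymbol\mu}$,
$$\Phi(x)\Phi(y)=\iota_1(\hat a^1)\cdots\iota_m(\hat a^m)\ \iota_1(\hat b^1)\cdots\iota_m(\hat b^m).$$
*Sort* this word as follows. For $k=m,m-1,\dots,2$ in turn, use Lemma 2 to move the $k$th $a$-factor to the right, past the $b$-factors numbered $1,\dots,k-1$. By Lemma 1 and the inclusion $\Delta A_\lambda\subset A_\lambda\otimes O$, every factor stays in its own space $\iota_k(\widehat A_{\lambda_k})$ or $\iota_l(\widehat A_{\mu_l})$. At the end the two factors with index $k$ are adjacent for each $k$, and (3) merges them. Hence $\Phi(x)\Phi(y)\in\Phi(A_{\boldsymbol\lambda+\boldsymbol\mu})$.

We can therefore define $x*y\in A_{\boldsymbol\lambda+\boldsymbol\mu}$ by
$$\Phi(x*y)=q^{-\beta(\boldsymbol\lambda,\boldsymbol\mu)}\,\Phi(x)\Phi(y),\qquad\beta(\boldsymbol\lambda,\boldsymbol\mu)=\sum_{l\le k}(\lambda_k,\mu_l).\tag{5}$$

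**Proof of (a).** The product is associative because $\widehat O^{\otimes m}$ is associative and $\beta$ is bilinear. Its unit is $1^{\otimes m}$. The algebra map $\mathrm{id}^{\otimes(m-1)}\otimes\delta$ sends $\iota_k(\hat a)$ to $\iota_k(\widehat{a_{(1)}})\otimes a_{(2)}$. Under $\Phi$, it therefore restricts to the diagonal coaction
$$a^1\otimes\dots\otimes a^m\longmapsto(a^1_{(1)}\otimes\dots\otimes a^m_{(1)})\otimes a^1_{(2)}\cdots a^m_{(2)}.$$
This map preserves degrees, so it is multiplicative for $*$. $\square$

## 3. The bracket and the product formula

Parts (b) and (c) come from the same calculation, performed modulo $\hbar^2$ for (b) and exactly for (c).

**Lemma 3.** *Suppose that $R\in U\hat\otimes U$ satisfies*
$$R\,\Delta(u)=\Delta^{\rm op}(u)\,R,\qquad (f\otimes b)\triangleleft R=(f\triangleleft K_\mu)\otimes b\tag{6}$$
*for all $u\in U$, $f\in O$, all $\mu$ and all $b\in A_\mu$. Then $x*y=x*_Ry$. If (6) holds modulo $\hbar^2$, then so does the conclusion.*

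*Proof.* Evaluate $f\otimes b$ on the first identity in (6) and use the second. This gives the usual RTT relation [FRT] in the form
$$(f\triangleleft K_\mu)\,b=(R''\triangleright b)(R'\triangleright f).\tag{7}$$
Multiplying on the left by $t^\mu$ gives $f\,\hat b=\widehat{R''\triangleright b}\ (R'\triangleright f)$. Hence
$$f\rightharpoonup\hat b=\widehat{R''\triangleright b}\ f_{(3)}(R')\,f_{(2)}S^{-1}(f_{(1)})=f(R')\ \widehat{R''\triangleright b}.$$
Lemma 2 now reads
$$\iota_k(\hat a)\,\iota_l(\hat b)=\iota_l(\widehat{R''\triangleright b})\ \iota_k(\widehat{R'\triangleright a})\qquad(l<k).$$

So each move in the sorting of §2 applies $R_{k,m+l}$ to $x\otimes y$. The moves of the $k$th $a$-factor compose to $J_k$, and all the moves compose to $J_2\cdots J_m=J$. Merging adjacent factors by (3) gives
$$\Phi(x)\Phi(y)=q^{\sum_k(\lambda_k,\mu_k)}\ \Phi\big(\mathrm{mult}(J\triangleright(x\otimes y))\big).$$
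Comparing with (2) and (5) proves the claim.

The same steps are valid modulo $\hbar^2$. Indeed, $\Phi$ is injective modulo $\hbar^2$. Also, elements of $O/\hbar^2O$ are determined by their values on $U$ modulo $\hbar^2$, because $\mathbb C[G]$ embeds in $U(\mathfrak g)^*$. $\square$

**Proof of (b).** Take $R=1+\hbar r$, using any lift of $r$. Modulo $\hbar^2$, the first identity in (6) is (F1). The second holds because, modulo $\hbar$, we have $b\triangleleft e_\alpha=0$ for $\alpha>0$ and $(f\otimes b)\triangleleft r_0=\frac12(f\triangleleft h_\mu)\otimes b$. Lemma 3 gives
$$x*y\equiv xy+\hbar\sum_{l<k}\Big(\mathrm{mult}\big(r_{k,m+l}\triangleright(x\otimes y)\big)-\tfrac12(\lambda_k,\mu_l)\,xy\Big)\pmod{\hbar^2},$$
where $xy$ is the componentwise product. So $*$ deforms the product of $\mathbb C[N\backslash G]^{\otimes m}$. The induced bracket is a skew biderivation, so it suffices to compute it on the generators $x=a^{[k]}$, $y=b^{[l]}$ with $l\le k$.

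If $l<k$, then $xy=yx$. The sum equals the right side of (1) for $x*y$, and it vanishes for $y*x$.

If $l=k$, both sums vanish. Relation (7) with $f=a$ gives
$$ab-ba\equiv\hbar\Big((r'\triangleright a)(r''\triangleright b)-\tfrac12(\lambda,\mu)\,ab\Big)\pmod{\hbar^2},$$
which is again (1). $\square$

**Proof of (c).** Drinfeld's $R$-matrix intertwines $\Delta$ and $\Delta^{\rm op}$. It has the form
$$R=e^{\hbar r_0}\Big(1+\sum_jX_j\otimes Y_j\Big),$$
where each $Y_j$ is a nonempty product of the $E_i$ ([D, §13], [CP, §8.3]). Every $Y_j$ annihilates $A_\mu$ from the right, and $(f\otimes b)\triangleleft e^{\hbar r_0}=(f\triangleleft K_\mu)\otimes b$. Thus (6) holds exactly, and Lemma 3 applies. By the appendix, this is the only quasitriangular structure quantizing $r$. $\square$

## 4. The companion statements

The following results of [M] now follow directly.

**The Poisson structure and the diagonal action.** By (a) and (b), the bracket (1) is graded and satisfies the Jacobi identity. By (F1), $O$ quantizes the standard bracket $r^L-r^R$ on $G$. Taking commutators modulo $\hbar^2$ in the coaction of (a) shows that the diagonal action $(N\backslash G)^m\times G\to(N\backslash G)^m$ is Poisson.

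**The classical polyuble.** The polyuble bracket on $\mathbb C[G^m]$ is defined by
$$\{f^{[k]},g^{[l]}\}=(r'\triangleright f)^{[k]}(r''\triangleright g)^{[l]}-(f\triangleleft r')^{[k]}(g\triangleleft r'')^{[l]}\qquad(l\le k).$$
On left $N$-invariant functions only $r_0$ contributes to the last term, and we recover (1). So the polyuble structure projects to $\pi^{(m)}$.

**The quantum polyuble.** Mouquin's algebra $\mathcal H^{(m)}$ is $O^{\otimes m}$ with the product dual to the coproduct $J^{-1}\Delta(\cdot)J$ on $U^{\hat\otimes m}$. This product is $\mathrm{mult}(J\triangleright(x\otimes y)\triangleleft J^{-1})$. By (6), $J^{-1}$ acts from the right on $A_{\boldsymbol\lambda}\otimes A_{\boldsymbol\mu}$ as the scalar in (2). Hence $(A^{\otimes m},*)$ is a subalgebra of $\mathcal H^{(m)}$, stable under the left action of $U^{\hat\otimes m}$.

**Homogeneous coordinate rings.** By Borel–Weil, $A_{\boldsymbol\lambda}/\hbar A_{\boldsymbol\lambda}$ is the space of sections of a line bundle $L$ on $(B\backslash G)^m$, and every ample line bundle arises in this way. By (a) and (b), the graded subalgebra $\bigoplus_{n\ge0}A_{n\boldsymbol\lambda}$ quantizes the graded Poisson algebra $\bigoplus_{n\ge0}H^0(L^{\otimes n})$.

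The general theory in [M], concerning arbitrary quasitriangular Hopf algebras and strongly coisotropic subalgebras, is neither used nor reproved here.

## Appendix. Uniqueness of $R$

Mouquin allows any quasitriangular structure quantizing $r$. The following routine deformation argument shows that there is only one. It is used only in the last sentence of the proof of (c).

Suppose that $R$ and $R+\hbar^nX$ are two such structures, where $n\ge2$ and $s=X\bmod\hbar$ is nonzero. Subtracting their hexagon identities shows that $s$ is primitive in each factor, so $s\in\mathfrak g\otimes\mathfrak g$. Subtracting their intertwining identities shows that $s$ is $\mathfrak g$-invariant. Hence $s=\sum_jc_j\Omega^j$, where $\Omega^j$ is the Casimir tensor of the $j$th simple ideal and $r+r_{21}=\sum_j\Omega^j$.

Subtracting their Yang–Baxter equations gives, at order $\hbar^{n+1}$,
$$[s_{12},r_{13}+r_{23}]+[r_{12},s_{13}]+[s_{13},r_{23}]+[r_{12}+r_{13},s_{23}]=0.$$
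By invariance of $s$, the two outer terms vanish and $[r_{12},s_{13}]=[s_{13},r_{32}]$. Thus $\sum_jc_j[\Omega^j_{13},\Omega^j_{23}]=0$. These commutators are the structure tensors of the distinct simple ideals, so they are linearly independent. Therefore $s=0$, a contradiction. $\square$
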